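\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sR}{\mathbb R}
\newcommand{\sC}{\mathbb C}
\newcommand{\sZ}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
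\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Non-concavity of the entropy of determinantal measures on cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons conjectured in 2003 that the Shannon entropy of a determinantal measure is a concave function of its Hermitian kernel. We show that this fails even among translation-invariant kernels, on every cyclic group of order $n\geq5$. One explicit family serves for all $n$, and the proof needs no computer. It expresses the second variation of the entropy through a cost operator on bivectors and compares squared minors of different orders, bounding one term by an inequality of Miller and Bistro\'n. A comparison of the same kind shows that the determinantal measures spanned by the characters of $\sZ_n$ have no complete coupling once $n$ is large. This extends to all large complex Hadamard matrices.
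\end{abstract}

MSC classes: 60G55, 94A17, 15A75, 15B34, 26B25

\section{Introduction and main results}

Measuring the occupation numbers of $n$ fermionic modes in a gauge-invariant quasi-free state produces a random subset $X$ of an $n$-element set. Its law is determined by a Hermitian matrix $0\leq\bK\leq\bI$, called the \emph{kernel}, through $\Pr(T\subset X)=\det\bK_T$, where $\bK_T$ is the principal submatrix indexed by $T$. This law $\mu_\bK$ is a \emph{determinantal measure}. Such measures also describe random spanning trees and eigenvalues of random matrices \cite{HKPV,L03,L14}, and they serve as models of diversity in machine learning \cite{KT}.

Write $\Ent(\bK):=-\sum_S\mu_\bK(S)\log\mu_\bK(S)$, with natural logarithms. On numerical evidence, Lyons \cite{L03} conjectured that
\begin{align}\label{conj}
\Ent\big(\tfrac12(\bK_1+\bK_2)\big)\geq\tfrac12\big(\Ent(\bK_1)+\Ent(\bK_2)\big)
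\end{align}
for all kernels $\bK_1,\bK_2$. He restated this in his ICM address \cite[Conjecture 2.6]{L14}, where the scalars may be real or complex. The question also appears in \cite{KT}, and Lyons and Steif \cite{LS} posed its counterpart for translation-invariant kernels on $\sZ^d$.

Inequality \eqref{conj} holds when $\bK_1-\bK_2$ has rank one, since $\mu_\bK$ is then affine along the segment (cf.\ \cite{Gu}). For commuting kernels, its analogue for the entropy of the cardinality $|X|$ is the Shepp--Olkin conjecture, proved by Hillion and Johnson \cite{HJ}. We know of no published counterexample to \eqref{conj}.\footnote{We recall an informal announcement of a computer-found example on five points, obtained by perturbing a real kernel close to a projection in an imaginary direction. We cannot confirm it or supply a reference. We claim no priority for that strategy, or for the bare existence of a five-point example.}

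Our first result is that \eqref{conj} fails in every dimension $n\geq5$, even for commuting, translation-invariant kernels. Let $\bchi_k:=n^{-1/2}(\ee^{2\pi\ii jk/n})_{j=0}^{n-1}$ be the normalized characters of $\sZ_n$. For $|t|<\eps<\frac12$ define the circulant kernel
\begin{align}\label{family}
\bK_{\eps,t}:=\sum_{k=0}^{n-1}\lambda_k\bchi_k\bchi_k^\dag,\qquad
(\lambda_k):=(\eps-t,\ 1-\eps+t,\ 1-\eps-t,\ \eps+t,\ \eps,\ldots,\eps).
\end{align}

\begin{theorem}\label{main}
Let $n\geq5$. For every sufficiently small $\eps>0$ there is a number $\Gamma_\eps>\frac1{30}$ such that
\begin{align*}
\Ent(\bK_{\eps,t})=\Ent(\bK_{\eps,0})+\Gamma_\eps t^2+O(t^4)\qquad\text{as }t\to0.
\end{align*}
In particular, $\bK_1=\bK_{\eps,t}$ and $\bK_2=\bK_{\eps,-t}$ violate \eqref{conj} for all small $t\neq0$.
\end{theorem}

\begin{remark}
The proof shows that $\bK_{\eps,t}$ and $\bK_{\eps,-t}$ define the \emph{same} measure. Averaging two kernels of one measure can therefore lower the entropy, so $\Ent$ is not even quasiconcave.
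\end{remark}

\begin{remark}
By taking independent copies, one sees that the entropy per site is not concave for translation-invariant kernels on $\sZ^d\times\sZ_n$, or for $n$-periodic kernels on $\sZ$, whenever $n\geq5$. Theorem \ref{main} does not decide the Lyons--Steif conjecture on $\sZ^d$ itself. It also leaves open the restrictions of \eqref{conj} to real kernels and to $n\leq4$.
\end{remark}

One of our estimates uses work of Miller and Bistro\'n \cite{MB} on distances between pure quantum states. For an orthonormal system $\bw_1,\ldots,\bw_r\in\sC^n$, let $(\bw_1\wedge\ldots\wedge\bw_r)_S$ be its minor on an $r$-element set $S$ of rows. Then
\begin{align*}
\mu[\bw_1,\ldots,\bw_r](S):=|(\bw_1\wedge\ldots\wedge\bw_r)_S|^2
\end{align*}
is a probability distribution, namely the determinantal measure of the projection onto the span. In \cite{MB}, a symmetric matrix $a=(a_{ij})$ with nonnegative entries is turned into a diagonal operator on $\Lambda^2\sC^n$. This assigns to a pair of vectors the cost $C_a(\bx,\by):=\sum_{i<j}a_{ij}|(\bx\wedge\by)_{ij}|^2$. The key step there is to compare the three pair costs of an orthonormal triple with a single average over its minors of order three. Precisely \cite[Section 3]{MB}, for orthonormal $\bx,\by,\bz\in\sC^n$ and any concave symmetric $f:\sR_{\geq0}^3\to\sR$,
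\begin{align}\label{MB}
\sum_{i<j<k}f(a_{ij},a_{ik},a_{jk})\,|(\bx\wedge\by\wedge\bz)_{ijk}|^2\leq f\big(C_a(\bx,\by),C_a(\bx,\bz),C_a(\by,\bz)\big).
\end{align}
Near a projection of rank two, the second variation of the entropy has three coefficients that concern us. Two are matrix elements of a cost operator with logarithmic costs. The third contains an average to which \eqref{MB} applies.

\smallskip

Inequalities like \eqref{MB} would follow for any number of vectors, by Jensen's inequality, if all the squared minors came from one random permutation. A \emph{complete coupling} for an orthonormal basis $(\bw_k)$ of $\sC^n$ is a random permutation $\sigma$ such that $\sigma(J)$ has law $\mu[\bw_k:k\in J]$ for every index set $J$. In the language of compound matrices, Merikoski and Virtanen \cite{MV} asked whether one always exists, and Drury \cite{Drury} found a counterexample. A related obstruction appears in \cite{Ercan}. Lyons \cite[Section 10]{L03} raised the special case of the characters of $\sZ_n$, for which small cases suggest a positive answer.\footnote{This attribution and \cite{Gu} are cited from memory. We also recall a computation, attributed to Loukaki, according to which every column permutation of the Fourier matrix of order $16$ has a vanishing principal minor. That would exclude $n=16$. By Chebotar\"ev's theorem, no such obstruction exists for prime $n$.} Our second result excludes all large $n$.

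\begin{theorem}\label{second}
The characters of $\sZ_n$ have no complete coupling for any $n\geq2^{21}$. For $n\geq2^{424}$, the same holds for the normalized columns of every $n\times n$ complex Hadamard matrix.
\end{theorem}

We use three standard facts; see \cite[Sections 2.3--2.5]{L14} and \cite{BBL,HKPV}.
\begin{itemize}
\item[(F1)] If $0<\bK<\bI$, then $\mu_\bK(S)=(-1)^{|S^c|}\det(\bK-\bI^{S^c})=\det(\bI-\bK)\det\bL_S>0$. Here $\bI^{T}$ is the coordinate projection onto $T$, and $\bL:=\bK(\bI-\bK)^{-1}$.
\item[(F2)] If $\bK=\sum_k\lambda_k\bw_k\bw_k^\dag$ with $(\bw_k)$ orthonormal, then
\begin{align*}
\mu_\bK=\sum_J\prod_{k\in J}\lambda_k\prod_{k\notin J}(1-\lambda_k)\ \mu[\bw_k:k\in J].
\end{align*}
\item[(F3)] If $\bK_1\leq\bK_2$ are kernels and $\phi$ is increasing under inclusion, then $\int\phi\dd\mu_{\bK_1}\leq\int\phi\dd\mu_{\bK_2}$.
\end{itemize}

Before turning to the proofs, we record a case in which \eqref{conj} is true. It shows that no counterexample can be obtained by altering a single site.

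\begin{proposition}
If the kernels $\bK_1$ and $\bK_2$ agree outside one row and the corresponding column, then \eqref{conj} holds.
\end{proposition}
\begin{proof}
Replacing each kernel by $\delta\bI+(1-2\delta)\bK_i$ and letting $\delta\to0$, we may assume that $0<\bK_i<\bI$. Write the kernels on the segment as $\bK=\left[\begin{smallmatrix}\bK'&\bk\\ \bk^\dag&p\end{smallmatrix}\right]$, with $\bK'$ fixed. For a set $S$ of the first $n-1$ sites put $\bG_S:=(\bK'-\bI^{S^c})^{-1}$. By (F1), given $S$, the last site is occupied with probability $q_S=p-\bk^\dag\bG_S\bk$. Hence, with $h$ the binary entropy,
\begin{align*}
\Ent(\bK)=\Ent(\bK')+\sum_S\mu_{\bK'}(S)\,h(q_S).
\end{align*}
If $\bk$ moves with velocity $\bw$, the second derivative along the segment is
\begin{align*}
\sum_S\mu_{\bK'}(S)\,h''(q_S)\,\dot q_S^2-2\sum_S h'(q_S)\,\mu_{\bK'}(S)\,\bw^\dag\bG_S\bw.
\end{align*}
The first sum is nonpositive. The second is the derivative of $\int h'(q_S)\dd\mu_{\bK'+\tau\bw\bw^\dag}(S)$ at $\tau=0$. By (F3), it is nonnegative provided that $q_S$ decreases in $S$. To see that it does, regard $\bL$ as a Gram matrix. By (F1), $q_S/(1-q_S)$ is then the squared distance from the last vector to the span of those indexed by $S$.
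\end{proof}

Section \ref{sec2} computes the second variation of the entropy near a real projection of rank two. Section \ref{sec3} estimates it for the family \eqref{family} and proves Theorem \ref{main}. Section \ref{sec4} proves Theorem \ref{second}.

\section{The second variation near a projection of rank two}\label{sec2}

Let $\bu,\bv,\bx,\by\in\sR^n$ be orthonormal, and let $\bP:=\bu\bu^\top+\bv\bv^\top$. Put
\begin{align*}
M_{ij}:=(\bu\wedge\bv)_{ij}^2,\qquad p_i:=\sum_jM_{ij}=u_i^2+v_i^2,\qquad M(S):=\sum_{\{i,j\}\subset S}M_{ij}.
\end{align*}
We assume that $M_{ij}>0$ for $i\neq j$, and define a cost operator on $\Lambda^2\sC^n$ by
\begin{align*}
\bE(\be_i\wedge\be_j):=E_{ij}\,\be_i\wedge\be_j,\qquad E_{ij}:=\log\frac{p_ip_j}{M_{ij}}\geq0.
\end{align*}
For $|s|,|t|<\eps<\frac12$ consider the kernel
\begin{align}\label{general}
\bK_\eps(s,t):=\eps\bI+(1-2\eps)\bP+\ii s(\bv\bu^\top-\bu\bv^\top)+\ii t(\by\bx^\top-\bx\by^\top).
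\end{align}
Let $\bbf:=(\bu+\ii\bv)/\sqrt2$ and $\bg:=(\bx+\ii\by)/\sqrt2$. Then $\bbf,\bar\bbf,\bg,\bar\bg$ are orthonormal eigenvectors of \eqref{general}, with eigenvalues $1-\eps+s$, $1-\eps-s$, $\eps+t$ and $\eps-t$. All remaining eigenvalues equal $\eps$.

\begin{proposition}\label{variation}
There are quadratic forms $Q_\eps$ such that, for fixed $\eps$,
\begin{align*}
\Ent(\bK_\eps(s,t))=\Ent(\bK_\eps(0,0))-Q_\eps(s,t)+O(s^4+t^4).
\end{align*}
As $\eps\to0$, they converge to $\alpha s^2+2\gamma st+\beta t^2$, where
\begin{align*}
\alpha&=\langle\bu\wedge\bv\,|\,\bE(\bu\wedge\bv)\rangle,\qquad\qquad
\gamma=\langle\bu\wedge\bv\,|\,\bE(\bx\wedge\by)\rangle,\\
\beta&=2\int\log M\dd\mu[\bbf,\bar\bbf,\bg]-\int\log M\dd\mu[\bbf,\bar\bbf]-\int\log M\dd\mu[\bbf,\bar\bbf,\bg,\bar\bg].
\end{align*}
\end{proposition}
\begin{proof}
The probabilities $\mu_{\bK_\eps(s,t)}(S)$ are polynomials in $\eps,s,t$. The substitution $(s,t)\mapsto(-s,-t)$ transposes the kernel, so it leaves them unchanged. Therefore
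\begin{align*}
\mu_{\bK_\eps(s,t)}=\nu_\eps+R_\eps+O(s^4+t^4),
\end{align*}
where $\nu_\eps:=\mu_{\bK_\eps(0,0)}$ is strictly positive, and $R_\eps$ is a signed measure of total mass zero, quadratic in $(s,t)$. The expansion of the entropy follows, with
\begin{align}\label{Q}
Q_\eps(s,t)=\sum_SR_\eps(S)\log\nu_\eps(S).
\end{align}
We find the behaviour of each factor as $\eps\to0$.

A sample of $\nu_\eps$ is obtained by drawing a pair $X$ from $\mu[\bu,\bv]$ and then flipping the state of each site independently with probability $\eps$. Indeed, the resulting set contains $T$ with probability
\begin{align*}
\mathbb E\prod_{i\in T}\big(\eps+(1-2\eps)1_{i\in X}\big)=\det\big(\eps\bI+(1-2\eps)\bP\big)_T.
\end{align*}
Counting the least number of flips needed to reach $S$, we get
\begin{align}\label{nu}
\nu_\eps(S)=\eps^{||S|-2|}\big(c(S)+O(\eps)\big),
\end{align}
where $c(\emptyset)=1$, $c(\{i\})=p_i$, and $c(S)=M(S)$ for $|S|\geq2$. All these constants are positive.

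Next, $R_\eps=R_0+O(\eps)$, and $R_0$ is found by setting $\eps=0$ in the polynomial identity (F2). The subsets $\{\bbf,\bar\bbf\}$, $\{\bbf\}$, $\{\bar\bbf\}$, $\emptyset$ of the first pair of eigenvectors then have weights $1-s^2$, $s+s^2$, $-s+s^2$, $-s^2$. The subsets $\emptyset$, $\{\bg\}$, $\{\bar\bg\}$, $\{\bg,\bar\bg\}$ of the second pair have weights $1-t^2$, $t+t^2$, $-t+t^2$, $-t^2$. No other eigenvector contributes. Conjugate systems define the same measure, so the terms of degree two are
\begin{align}\label{R}
R_0={}&s^2\big(2\mu[\bbf]-\delta_\emptyset-\mu[\bbf,\bar\bbf]\big)+2st\big(\mu[\bbf,\bg]-\mu[\bbf,\bar\bg]\big)\nonumber\\
&+t^2\big(2\mu[\bbf,\bar\bbf,\bg]-\mu[\bbf,\bar\bbf]-\mu[\bbf,\bar\bbf,\bg,\bar\bg]\big).
\end{align}
The function $||S|-2|$ integrates to zero against each of the three brackets. The terms proportional to $\log\eps$ in \eqref{Q} thus cancel, and \eqref{nu} gives
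\begin{align*}
Q_\eps(s,t)=\sum_SR_0(S)\log c(S)+O(\eps|\log\eps|).
\end{align*}

It remains to read off the coefficients. That of $t^2$ is $\beta$. That of $s^2$ is
\begin{align*}
\sum_ip_i\log p_i-\sum_{i<j}M_{ij}\log M_{ij}=\sum_{i<j}E_{ij}M_{ij}=\alpha.
\end{align*}
For the mixed term, expanding the squared moduli and using the Pl\"ucker relation yields
\begin{align*}
\big(\mu[\bbf,\bg]-\mu[\bbf,\bar\bg]\big)(\{i,j\})
&=(\bv\wedge\bx)_{ij}(\bu\wedge\by)_{ij}-(\bu\wedge\bx)_{ij}(\bv\wedge\by)_{ij}\\
&=-(\bu\wedge\bv)_{ij}(\bx\wedge\by)_{ij}.
\end{align*}
By orthogonality, this sums to zero over $j$ for each fixed $i$. We may therefore replace $\log M_{ij}$ by $\log M_{ij}-\log p_i-\log p_j=-E_{ij}$, and the coefficient of $2st$ is $\gamma$.
\end{proof}

\begin{remark}
If $\beta$ were the remaining matrix element $\langle\bx\wedge\by\,|\,\bE(\bx\wedge\by)\rangle$, the limiting form would be the cost of the bivector $s\,\bu\wedge\bv+t\,\bx\wedge\by$, and hence nonnegative. Concavity fails because $\beta$ can be smaller than this.
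\end{remark}

\section{Three auxiliary estimates and the proof of non-concavity}\label{sec3}

Fix $n\geq5$. For $j=0,\ldots,n-1$ take
\begin{align*}
u_j+\ii v_j:=\sqrt{2/n}\,\ee^{\pi\ii j/n},\qquad x_j+\ii y_j:=\sqrt{2/n}\,\ee^{3\pi\ii j/n}.
\end{align*}
The unitary $\diag(\ee^{3\pi\ii j/n})$ sends $\bar\bg,\bar\bbf,\bbf,\bg$ to $\bchi_0,\bchi_1,\bchi_2,\bchi_3$. It follows that $\bu,\bv,\bx,\by$ are orthonormal, and that this unitary conjugates $\bK_\eps(-t,t)$ into the kernel $\bK_{\eps,t}$ of \eqref{family}. Conjugation by a diagonal unitary preserves principal minors. By Proposition \ref{variation}, the expansion in Theorem \ref{main} therefore holds with
\begin{align}\label{Gamma}
\Gamma_\eps=-Q_\eps(-1,1)\ \longrightarrow\ \Gamma:=2\gamma-\alpha-\beta\qquad(\eps\to0).
\end{align}

To evaluate $\Gamma$, put $m(\theta):=2-2\cos\theta$ and $\theta_{ij}:=2\pi(j-i)/n$. Write $m_{ij}:=m(\theta_{ij})$ and $m_S:=\sum_{\{i,j\}\subset S}m_{ij}$. For a function $F$ on the circle let $\langle F\rangle:=\frac1n\sum_{j=0}^{n-1}F(2\pi j/n)$, with the convention $0\log0=0$. We have
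\begin{align*}
(\bu\wedge\bv)_{ij}=\tfrac2n\sin\tfrac{\theta_{ij}}2,\qquad
(\bx\wedge\by)_{ij}=\tfrac2n\sin\tfrac{3\theta_{ij}}2=(3-m_{ij})(\bu\wedge\bv)_{ij}.
\end{align*}
Thus $M_{ij}=m_{ij}/n^2$, which is positive for $i\neq j$ as required. Also $p_i=2/n$ and $E_{ij}=\log(4/m_{ij})$. Since $\langle m\rangle=2$ and $\langle m^2\rangle=6$,
\begin{align*}
\alpha=\log4-\tfrac12\langle m\log m\rangle,\qquad
\gamma=\tfrac12\langle m(m-3)\log m\rangle,\qquad
\beta=2A_3-A_4-\tfrac12\langle m\log m\rangle,
\end{align*}
where
\begin{align*}
A_3:=\int\log m_S\dd\mu[\bchi_1,\bchi_2,\bchi_3](S),\qquad
A_4:=\int\log m_S\dd\mu[\bchi_0,\bchi_1,\bchi_2,\bchi_3](S).
\end{align*}
Altogether,
\begin{align}\label{Gamma2}
\Gamma=\langle m(m-2)\log m\rangle-\log4-2A_3+A_4.
\end{align}
The three nonconstant terms involve pairs, triples and quadruples of sites. We bound each of them uniformly in $n$.

\begin{lemma}\label{pairs}
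$\langle m(m-2)\log m\rangle>2.896$.
\end{lemma}
\begin{proof}
Let $F:=m(m-2)\log m$, a continuous even function. In $L^2$ we have $\log m=-\sum_{r\neq0}\ee^{\ii r\theta}/|r|$, while $m(m-2)=2-4\cos\theta+2\cos2\theta$. Multiplying, we find $\hat F(0)=3$ and, for $r\geq3$,
\begin{align*}
\hat F(r)=-\Big(\frac2r-\frac2{r-1}-\frac2{r+1}+\frac1{r-2}+\frac1{r+2}\Big)=-\frac{4(r^2+2)}{r(r^2-1)(r^2-4)}.
\end{align*}
The Fourier series converges absolutely, so $\langle F\rangle=3+2\sum_{q\geq1}\hat F(qn)$. The quantity $r^3|\hat F(r)|=4\cdot\frac{r^2}{r^2-1}\cdot\frac{r^2+2}{r^2-4}$ decreases in $r$ and equals $\frac{75}{14}$ at $r=5$. Since $n\geq5$ and $\zeta(3)<1.21$,
\begin{align*}
\langle F\rangle\geq3-\frac{75}{7}\cdot\frac{\zeta(3)}{125}>2.896.
\end{align*}
\end{proof}

\begin{lemma}\label{triples}
$A_3\leq\log8$.
\end{lemma}
\begin{proof}
For the cost matrix $a:=(m_{ij})$ we have
\begin{align*}
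C_a(\bchi_k,\bchi_l)=\big\langle(2-2\cos\theta)\big(1-\cos(k-l)\theta\big)\big\rangle.
\end{align*}
This equals $3$ when $|k-l|=1$ and $2$ when $|k-l|=2$. Apply \eqref{MB} to $\bchi_1,\bchi_2,\bchi_3$ with $f(r_1,r_2,r_3):=\log(\delta+r_1+r_2+r_3)$. Letting $\delta\to0^+$ gives $A_3\leq\log(3+2+3)$.
\end{proof}

\begin{lemma}\label{quadruples}
$A_4>\log16-0.086$.
\end{lemma}
\begin{proof}
Let $\mathbb E$ denote the average over $S$ with law $\mu[\bchi_0,\bchi_1,\bchi_2,\bchi_3]$. Put $\tau:=\sum_{j\in S}\ee^{2\pi\ii j/n}$ and $\eta:=|\tau|^2/16$, so that $m_S=16(1-\eta)$.

Write $D_{abcd}(S):=(\bchi_a\wedge\bchi_b\wedge\bchi_c\wedge\bchi_d)_S$. Multiplying this determinant by $\tau$ gives the sum of the four determinants in which one index is raised by one. Hence
\begin{align*}
\tau D_{0123}=D_{0124},\qquad \tau^2D_{0123}=D_{0125}+D_{0134}.
\end{align*}
As functions of $S$, the determinants belonging to distinct four-element subsets of $\sZ_n$ are orthonormal, and $D_{0125}=0$ when $n=5$. Therefore
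\begin{align}\label{moments}
\mathbb E\,\eta=\tfrac1{16},\qquad \mathbb E\,\eta^2\leq\tfrac2{256}.
\end{align}

We claim that
\begin{align}\label{pointwise}
\log m_S+\log^+(1/m_S)\geq\log16-\eta-3\eta^2.
\end{align}
For $\eta\geq\frac{15}{16}$ the left-hand side is zero, and the right-hand side is negative because $\log16<3<\frac{15}{16}+3(\frac{15}{16})^2$. For $\eta\leq\frac{15}{16}$ the claim reads $-\log(1-\eta)-\eta\leq3\eta^2$. We have just checked this at the endpoint, and $(-\log(1-\eta)-\eta)/\eta^2=\sum_{k\geq0}\eta^k/(k+2)$ is increasing. This proves \eqref{pointwise}.

By the Vandermonde formula and the inequality of arithmetic and geometric means, the probability of $S$ is $n^{-4}\prod_{\{i,j\}\subset S}m_{ij}\leq n^{-4}(m_S/6)^6$. There are at most $n^4/24$ sets $S$, and $r^6\log^+(1/r)\leq1$ for $r>0$. It follows that $\mathbb E\log^+(1/m_S)\leq6^{-6}/24<10^{-6}$. Averaging \eqref{pointwise} and using \eqref{moments}, we obtain
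\begin{align*}
A_4>\log16-\tfrac{22}{256}-10^{-6}>\log16-0.086.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Lemmas \ref{pairs}--\ref{quadruples} into \eqref{Gamma2}. Since $\log16<2.773$,
\begin{align*}
\Gamma>2.896-\log4-2\log8+\log16-0.086=2.810-\log16>0.037>\tfrac1{30}.
\end{align*}
By \eqref{Gamma}, $\Gamma_\eps>\frac1{30}$ for all sufficiently small $\eps$. For such $\eps$ and small $t\neq0$, both $\bK_{\eps,t}$ and $\bK_{\eps,-t}$ have larger entropy than their midpoint $\bK_{\eps,0}$.
\end{proof}

\begin{remark}
Formula \eqref{Gamma2} is also valid for $n=4$. There $\langle m(m-2)\log m\rangle=\log16$, $A_3=\log8$ and $A_4=\log16$, so $\Gamma$ vanishes exactly. The limit is thus positive precisely when $n\geq5$.
\end{remark}

\section{Extending the comparison of minors to many vectors}\label{sec4}

We again test the pair costs of an orthonormal system against its minors of top order. This time the system has $21$ vectors, and each pair has its own logarithmic cost. For $r$ vectors, the pairs impose a total cost of order $r^2$, while the top-order minors leave room for only $r\log r$.

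Let $\bW$ be an $n\times n$ complex Hadamard matrix, so that $|W_{xk}|=1$ and $\bW^\dag\bW=n\bI$. Its normalized columns $\bw_k$ form an orthonormal basis. Define
\begin{align}\label{rho}
\rho_{kl}(x,y):=\tfrac12|W_{xk}W_{yl}-W_{xl}W_{yk}|^2=1-\RE\big(W_{xk}W_{yl}\overline{W}_{xl}\overline{W}_{yk}\big)\in[0,2].
\end{align}
For a tuple $k=(k_1,\ldots,k_{21})$ of column indices put
\begin{align*}
Z(k):=n^{-21}\sum_{x_1,\ldots,x_{21}}\ \prod_{a<b}\rho_{k_ak_b}(x_a,x_b).
\end{align*}

\begin{lemma}\label{necessary}
If $(\bw_k)$ has a complete coupling, then $Z(k)>\frac32$ for every tuple $k$ of distinct indices.
\end{lemma}
\begin{proof}
Let $\sigma$ be the coupling, and put $X_a:=\sigma(k_a)$. Fix $a<b$, abbreviate $\rho:=\rho_{k_ak_b}$, and write $W_{xk_a}\overline W_{xk_b}=\ee^{\ii\phi_x}$. Then $\rho(x,y)=1-\cos(\phi_x-\phi_y)$. The unordered pair $\{X_a,X_b\}$ equals $\{x,y\}$ with probability $2\rho(x,y)/n^2$. Since $\rho$ is symmetric,
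\begin{align*}
\mathbb E\log\rho(X_a,X_b)=n^{-2}\sum_{x,y}\rho(x,y)\log\rho(x,y).
\end{align*}
The series for $\log m$ used in Lemma \ref{pairs} gives the absolutely convergent expansion
\begin{align*}
(1-\cos\theta)\log(1-\cos\theta)=1-\log2+\big(\log2-\tfrac32\big)\cos\theta+\sum_{r\geq2}\frac{2\cos r\theta}{r(r^2-1)}.
\end{align*}
The average of $\cos r(\phi_x-\phi_y)$ over $x,y$ is $|n^{-1}\sum_x\ee^{\ii r\phi_x}|^2\geq0$. For $r=1$ it vanishes, because the columns are orthogonal. Hence $\mathbb E\log\rho(X_a,X_b)\geq1-\log2$. There are $210$ pairs, so Jensen's inequality yields
\begin{align}\label{lower}
\mathbb E\prod_{a<b}\rho_{k_ak_b}(X_a,X_b)\geq\ee^{210(1-\log2)}.
\end{align}

On the other hand, the set $\{X_1,\ldots,X_{21}\}$ has law $\mu[\bw_{k_1},\ldots,\bw_{k_{21}}]$. By Hadamard's determinant inequality, it takes each value with probability at most $(21/n)^{21}$. The same bound then holds for the ordered tuple. The left-hand side of \eqref{lower} is therefore at most $21^{21}Z(k)$, and
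\begin{align*}
\log Z(k)\geq210(1-\log2)-21\log21>64.43-63.94>\log\tfrac32.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Lemma \ref{necessary}, it suffices to find distinct indices with $Z(k)\leq\frac32$.

First let $W_{xk}=\ee^{2\pi\ii xk/n}$ with $n\geq2^{21}$, and choose $k_a:=2^{a-1}$. Then
\begin{align*}
\rho_{k_ak_b}(x_a,x_b)=1-\cos\big(2\pi(k_b-k_a)(x_b-x_a)/n\big).
\end{align*}
The product defining $Z(k)$ expands into multiples of the characters
\begin{align*}
\exp\Big(\frac{2\pi\ii}n\sum_{a<b}\delta_{ab}(k_b-k_a)(x_b-x_a)\Big),\qquad\delta_{ab}\in\{-1,0,1\},
\end{align*}
and the term with $\delta=0$ equals $1$. If $\delta\neq0$, take the least $a$ such that $\delta_{ab}\neq0$ for some $b>a$. The coefficient of $x_a$ is $-\sum_{b>a}\delta_{ab}(k_b-k_a)$. This integer is nonzero, since each of the numbers $k_b-k_a$, $b>a$, exceeds the sum of the preceding ones. Its absolute value is less than $2^{21}\leq n$, so the term averages to zero over $x_a$. Thus $Z(k)=1$.

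Now let $\bW$ be arbitrary and $n\geq2^{424}$. Choose all the $k_a$ and $x_a$ independently and uniformly. Number the $210$ factors of the product as $\rho_1,\ldots,\rho_{210}$, so that
\begin{align*}
\mathbb E\,Z(k)=1+\sum_{e=1}^{210}\mathbb E\big[(\rho_e-1)\rho_1\cdots\rho_{e-1}\big].
\end{align*}
Suppose that $\rho_e$ belongs to the pair $a<b$, and freeze all variables except $x_a$ and $k_b$. Every other factor depends on at most one of these two. By \eqref{rho}, the conditional expectation of the $e$-th term has the form
\begin{align*}
-\RE\ n^{-2}\sum_{x,l}\overline W_{xl}F(x)G(l),\qquad\text{where }\|F\|_\infty\|G\|_\infty\leq2^{e-1}.
\end{align*}
Since $\bW$ has operator norm $\sqrt n$, this is at most $2^{e-1}n^{-1/2}$ in absolute value. Summing over $e$ gives $\mathbb E\,Z(k)\leq1+2^{210}n^{-1/2}\leq\frac54$. The $k_a$ are distinct with probability at least $1-210/n>\frac56$, and $Z\geq0$. Some tuple of distinct indices must therefore have $Z(k)\leq\frac32$.
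\end{proof}

\begin{remark}
The proof uses only index sets $J$ of sizes $2$ and $21$. We have not tried to optimize either threshold on $n$.
\end{remark}

\end{document}
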